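\documentclass[11pt,leqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[colorlinks,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\ree}{\mathbb{R}^{n+1}}
\newcommand{\om}{\Omega}
\newcommand{\pom}{{\partial\Omega}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{Reifenberg Flatness by Sliding a Ball}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 28A75. Secondary 49Q15.}
\keywords{Reifenberg flatness, unit normal, BMO, corkscrew condition}

\begin{abstract}
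We give a short, direct proof of the theorem of Bortz and Engelstein that a two-sided corkscrew open set with Ahlfors regular boundary is Reifenberg flat when its unit normal has small BMO norm. The proof applies the divergence theorem once and gives explicit constants. We then use the same inequality to recover the stronger forms of the theorem, with no corkscrew hypothesis and with a linear bound.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A hypersurface can be called nearly flat for two reasons: it stays close to a plane in every ball, or its unit normal is close on average to a constant in every ball. Both conditions appear in Semmes' chord-arc surfaces with small constant \cite{Sem} and in the work of Kenig and Toro on harmonic measure \cite{KT97,KT99}. It was later understood that, for Ahlfors regular boundaries, the second condition implies the first.

Hofmann, Mitrea and Taylor \cite[Theorem 4.19]{HMT} proved this for domains with a two-sided local John condition. Bortz and Engelstein \cite[Theorem 2.1]{BE} needed only two-sided corkscrews. Together with Goering, Toro and Zhao, they then removed the corkscrews as well \cite[Section 3]{BEGTZ}. For height bounds that are linear in the BMO norm, and for the topological consequences of a small norm, see \cite[Section 4]{HMT} and \cite[Chapter 2]{MMMMM}.

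Our purpose is to give an elementary proof of the theorem of Bortz and Engelstein (Theorem \ref{main} below). The idea is as follows. Call the direction of the average outer normal ``up''. If a ball slides upward or sideways, the divergence theorem shows that the volume of $\om$ inside it can increase only by an amount controlled by the oscillation of the normal. So a ball in the complement of $\om$ cannot slide upward or sideways onto a ball in $\om$. By the corkscrew condition, every point of $\om$ is near an interior ball and every point of the complement is near an exterior ball. Hence $\om$ lies below its complement, up to a small error, and this is flatness.

Section \ref{sec:main} carries this out. Section \ref{sec:more}, on which Section \ref{sec:main} does not depend, applies the same inequality to obtain corkscrews, connectedness and the linear bound. What we offer in both sections is the proof; the qualitative statements and the linear bound belong to the works cited above.

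\subsection{Definitions}

Throughout, $n\ge1$ and $\om\subset\ree$ is an open set whose boundary has more than one point. We write $\om^c=\ree\setminus\om$ and $\sigma=H^n|_\pom$. Balls are open, $|E|$ is the Lebesgue measure of $E$, and $\omega_k$ is the volume of the unit ball of $\mathbb R^k$. We begin with the two hypotheses of \cite{BE}.

\begin{definition}[Ahlfors Regularity]
The boundary $\pom$ is Ahlfors regular with constant $A$ if
\[
A^{-1}r^n\le\sigma(B(Q,r))\le Ar^n\qquad\text{for all } Q\in\pom,\ 0<r<\diam\pom .
\]
\end{definition}

A bounded boundary is covered by $C(n)$ such balls. After multiplying $A$ by a dimensional constant, we therefore assume that the upper bound holds for all $r>0$.

\begin{definition}[Two-sided Corkscrews]
Let $M\ge1$ and $0<R_0\le\infty$. The set $\om$ satisfies the $(M,R_0)$ two-sided corkscrew condition if, whenever $Q\in\pom$ and $0<r<R_0$, each of $\om\cap B(Q,r)$ and $\om^c\cap B(Q,r)$ contains a ball of radius $r/M$.
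\end{definition}

The only result we quote is the divergence theorem, in the following form \cite[Sections 5.8 and 5.11]{EG}. Let $\partial_*\om$ be the set of points at which both $\om$ and $\om^c$ have positive upper Lebesgue density. If $\pom$ is Ahlfors regular and $\sigma(\pom\setminus\partial_*\om)=0$, then $\om$ has locally finite perimeter, its outer unit normal $\nu$ exists $\sigma$-almost everywhere, and
\begin{equation}\label{GG}
\int_\om v\cdot\nabla\Phi\,dx=\int\Phi\;v\cdot\nu\,d\sigma
\qquad\text{for all } v\in\ree,\ \Phi\in C^1_c(\ree).
\end{equation}
Two-sided corkscrews give $\partial_*\om=\pom$, so \eqref{GG} holds in their presence.

\begin{definition}[Oscillation of the Normal]
For $Q\in\pom$ and $r>0$ let
\[
\nu_{Q,r}=\fint_{B(Q,r)}\nu\,d\sigma,\qquad
\osc(Q,r)=\fint_{B(Q,r)}|\nu-\nu_{Q,r}|\,d\sigma ,
\]
and let $\|\nu\|_{BMO}=\sup_{Q,r}\big(\fint_{B(Q,r)}|\nu-\nu_{Q,r}|^2\,d\sigma\big)^{1/2}$.
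\end{definition}

By the Cauchy--Schwarz inequality, $\osc(Q,r)\le\|\nu\|_{BMO}$. Next we describe the conclusion. For nonempty sets $E,F$ put $D[E,F]=\sup_{x\in E}\dist(x,F)+\sup_{y\in F}\dist(y,E)$.

\begin{definition}[Flatness and Separation]
For $Q\in\pom$ and $r>0$ let
\[
\Theta(Q,r)=\inf_L\frac1r\,D[\pom\cap B(Q,r),\,L\cap B(Q,r)],
\]
where $L$ ranges over the $n$-planes through $Q$. The boundary is $(\delta,R)$-Reifenberg flat if $\sup_{Q\in\pom}\sup_{0<r\le R}\Theta(Q,r)<\delta$. The set $\om$ satisfies the separation condition in $B(Q,r)$ if there is a unit vector $\vec n$ such that a point $X\in B(Q,r)$ lies in $\om$ when $(X-Q)\cdot\vec n>r/4$, and in $\om^c$ when $(X-Q)\cdot\vec n<-r/4$.
\end{definition}

We will obtain both properties from a single one.

\begin{definition}[Splitting]
Let $Q\in\pom$ and $r,\tau>0$. We say that $\om$ is $\tau$-split in $B(Q,r)$ if there is a unit vector $e$ such that
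\begin{equation}\label{split}
\begin{aligned}
(X-Q)\cdot e&<\tau r&&\text{for all } X\in\overline\om\cap B(Q,r),\\
(Y-Q)\cdot e&>-\tau r&&\text{for all } Y\in\om^c\cap B(Q,r).
\end{aligned}
\end{equation}
\end{definition}

\section{Small oscillation splits the ball}\label{sec:main}

In this section we prove \cite[Theorem 2.1]{BE}, with $r_\delta=R_0$ and an explicit $c_\delta$.

\begin{theorem}\label{main}
Let $\om\subset\ree$ be an open set that satisfies the $(M,R_0)$ two-sided corkscrew condition and has Ahlfors regular boundary with constant $A$. Given $\delta>0$, put
\[
\tau=\frac{\min\{\delta,1\}}{4},\qquad
c_\delta=\frac{\omega_{n+1}}{2A}\Big(\frac{\tau}{8M}\Big)^n .
\]
If $Q\in\pom$, $0<r\le R_0$ and $\osc(Q,2r)<c_\delta$, then $\om$ is $\tau$-split in $B(Q,r)$, it satisfies the separation condition there, and $\Theta(Q,r)\le3\delta/4$.

In particular, if $\|\nu\|_{BMO}<c_\delta$, then $\pom$ is $(\delta,R_0)$-Reifenberg flat and $\om$ satisfies the separation condition in every ball centered on $\pom$ of radius at most $R_0$.
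\end{theorem}

\begin{remark}
The proof in \cite{HMT} passes through a Poincar\'e inequality on the boundary and a Semmes decomposition. The proof in \cite{BE} blows up a sequence of counterexamples, and must show both that the class of sets is compact and that the limit has constant normal. The proof in \cite{BEGTZ} adapts the excess estimates for perimeter minimizers \cite[Chapter 22]{Mag}, which also start from a compactness argument; compare \cite[Proposition 4.2]{GNR}. We use none of these tools.

Our argument does have classical antecedents. Lemma \ref{slide} is a quantitative version of the step in De Giorgi's blow-up theorem which shows, by mollifying the characteristic function, that a set with constant normal is a half-space (see \cite[Section 5.7]{EG}). This is the fact that \cite{BE} applies to the limit set, whereas we apply its proof to $\om$ itself. Joining an interior ball to an exterior ball by parallel segments is also a familiar device, used to produce big projections of the boundary (cf.\ \cite{DJ}).
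\end{remark}

The following inequality does all of the analytic work.

\begin{lemma}[Sliding a Ball]\label{slide}
Suppose that \eqref{GG} holds. Let $B$ be a ball containing $B(a,\rho)$ and $B(b,\rho)$, and let $m\in\ree$ satisfy $(a-b)\cdot m\ge0$. Then
\[
|\om\cap B(a,\rho)|-|\om\cap B(b,\rho)|\le2\rho\int_B|\nu-m|\,d\sigma .
\]
\end{lemma}

\begin{proof}
Let $v=a-b$. Take $\psi\in C^1_c(B(0,\rho))$ with $0\le\psi\le1$, and set
\[
\Phi(x)=\int_0^1\psi(x-b-tv)\,dt .
\]
Then $\Phi\in C^1_c(B)$ because $B$ is convex, and $v\cdot\nabla\Phi(x)=\psi(x-b)-\psi(x-a)$. Also $0\le|v|\Phi\le2\rho$, because a line meets $B(0,\rho)$ in length at most $2\rho$. By \eqref{GG} and $v\cdot m\ge0$,
\begin{align*}
\int_\om\big(\psi(x-a)-\psi(x-b)\big)\,dx
&=-\int\Phi\;v\cdot\nu\,d\sigma\\
&\le\int\Phi\;v\cdot(m-\nu)\,d\sigma
\le2\rho\int_B|\nu-m|\,d\sigma .
\end{align*}
Now let $\psi$ increase to the characteristic function of $B(0,\rho)$.
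\end{proof}

We also record why splitting is enough.

\begin{lemma}\label{flat}
If $\om$ is $\tau$-split in $B(Q,r)$ and $\tau\le1/4$, then $\om$ satisfies the separation condition in $B(Q,r)$ and $\Theta(Q,r)\le3\tau$.
\end{lemma}

\begin{proof}
Separation is immediate from \eqref{split}, with $\vec n=-e$. Let $L=Q+e^\perp$. A point of $\pom\cap B(Q,r)$ satisfies both inequalities in \eqref{split}, so it is within $\tau r$ of its projection on $L$, which lies in $B(Q,r)$. Conversely, given $p\in L\cap B(Q,r)$, let $p'=Q+(1-\tau)(p-Q)$. The segment from $p'-\tau re$ to $p'+\tau re$ lies in $B(Q,r)$. By \eqref{split} it starts in $\om$ and ends outside $\overline\om$, so it meets $\pom$, at a point within $2\tau r$ of $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $s=\tau r/4$ and $\rho=s/M$. Write $m=\nu_{Q,2r}=|m|e$, where $e$ is a unit vector (arbitrary if $m=0$). Take any $X\in\overline\om\cap B(Q,r)$ and $Y\in\om^c\cap B(Q,r)$. There are balls
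\[
B(a,\rho)\subset\om\cap B(X,2s),\qquad B(b,\rho)\subset\om^c\cap B(Y,2s).
\]
Indeed, if $\dist(X,\pom)\ge s$ we take $a=X$, and otherwise we take an interior corkscrew ball at scale $s$ for a boundary point nearest to $X$. The same applies to $Y$. Both balls lie in $B(Q,2r)$.

If $(a-b)\cdot e\ge0$, then Lemma \ref{slide} gives
\[
\omega_{n+1}\rho^{n+1}\le2\rho\,A(2r)^n\osc(Q,2r)<2\rho\,A(2r)^nc_\delta=\omega_{n+1}\rho^{n+1},
\]
which is absurd. Hence $(a-b)\cdot e<0$, and therefore
\[
(X-Y)\cdot e<4s=\tau r .
\]
Since $Q$ belongs to both $\overline\om$ and $\om^c$, we may take $Y=Q$ and then $X=Q$. This gives \eqref{split}, and Lemma \ref{flat} finishes the proof.
\end{proof}

Because the theorem uses the oscillation on only one ball, it contains the pointwise statement \cite[Corollary 2.20]{BE}. Letting $\delta\to0$ gives the vanishing statement \cite[Corollary 2.22]{BE}:

\begin{corollary}
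Let $\om$ be as in Theorem \ref{main} and let $K\subset\pom$ be nonempty. If $\sup_{Q\in K}\osc(Q,r)\to0$ as $r\to0$, then $\sup_{Q\in K}\Theta(Q,r)\to0$ as $r\to0$.
\end{corollary}

\begin{remark}\label{domain}
In \cite{BE}, flatness and separation are summarized by calling $\om$ a $\delta$-Reifenberg flat domain. For unbounded $\om$, that term also requires flatness below a dimensional threshold $\delta_n$, which we get by taking $\delta\le\delta_n$, and that $\ree\setminus\pom$ have exactly two components, one of them $\om$. The latter is an a priori assumption in \cite[Remark 1.7]{BE}. Theorem \ref{more} below shows that it holds automatically once $\|\nu\|_{BMO}$ is small.
\end{remark}

\section{Application to sets without corkscrews}\label{sec:more}

We now drop the corkscrew hypothesis and use the smallness of the oscillation at all scales. Lemma \ref{slide} remains the only tool.

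\begin{theorem}\label{more}
There are $\eps_0,M,C>0$, depending only on $n$ and $A$, with the following property. Suppose that $\pom$ is Ahlfors regular with constant $A$, that $\sigma(\pom\setminus\partial_*\om)=0$, and that $\eps:=\|\nu\|_{BMO}<\eps_0$. Then
\begin{enumerate}
\item $\om$ satisfies the $(M,\infty)$ two-sided corkscrew condition;
\item $\om$ and $\ree\setminus\overline\om$ are nonempty and connected;
\item $\Theta(Q,r)\le C\eps$ for all $Q\in\pom$ and $r>0$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (1)]
Assume $\eps_0\le1/2$. First, $\pom$ is unbounded. Otherwise, take $\Phi$ in \eqref{GG} equal to $1$ on a ball containing $\pom$. Since $\chi_\om$ is constant outside that ball, we get $\int\nu\,d\sigma=0$, and then $\eps\ge1$. So both Ahlfors bounds hold for all radii.

Fix $B=B(Q,r)$ with $Q\in\pom$, and write $m=\nu_{Q,r}=|m|e$ with $|e|=1$. Then
\[
|m|\ge1-\eps\ge\tfrac12,\qquad I:=\int_B|\nu-m|\,d\sigma\le Ar^n\eps .
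\]
Let $M\ge4$ and $\rho=r/M$. Each of the balls $B^\pm=B(Q\pm re/2,r/2)\subset B$ contains at least $c(n)M^{n+1}$ disjoint balls of radius $2\rho$. If the concentric ball of radius $\rho$ meets $\pom$, such a ball has $\sigma$-measure at least $A^{-1}\rho^n$. As $\sigma(B)\le Ar^n$, this cannot happen for all of them once we fix $M>A^2/c(n)$. Hence there are balls $B(a,\rho)\subset B^+$ and $B(b,\rho)\subset B^-$ that miss $\pom$. It remains to show that the first lies in $\om^c$ and the second in $\om$.

If not, then $B(a,\rho)\subset\om$ or $B(b,\rho)\subset\om^c$. Lemma \ref{slide}, applied to the pair $(a,Q)$ or the pair $(Q,b)$ respectively, gives
\[
\min\big\{|\om^c\cap B(Q,\rho)|,\ |\om\cap B(Q,\rho)|\big\}\le2\rho I .
\]
Choose $\Phi\in C^1_c(B(Q,\rho))$ with $0\le\Phi\le1$, $\Phi=1$ on $B(Q,\rho/2)$ and $|\nabla\Phi|\le3/\rho$. By \eqref{GG},
\[
\frac1{2A}\Big(\frac\rho2\Big)^n-I\le\int\Phi\;e\cdot\nu\,d\sigma
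=\int_\om e\cdot\nabla\Phi\,dx=-\int_{\om^c}e\cdot\nabla\Phi\,dx\le6I .
\]
Thus $\eps\ge(14A^2(2M)^n)^{-1}$, which is false if $\eps_0$ is small.
\end{proof}

We decrease $\eps_0$ so that Theorem \ref{main} applies with $\delta=1/2$ and $R_0=\infty$. From now on, $\om$ is $\frac18$-split in every ball centered on $\pom$.

\begin{proof}[Proof of (2)]
Both sets are nonempty by (1). For $Q\in\pom$ and $r>0$, fix a direction $e$ that $\frac18$-splits $B(Q,r)$, and let
\[
U(Q,r)=\{Z\in B(Q,r):(Z-Q)\cdot e<-r/8\}.
\]
This is a convex subset of $\om$ containing a ball of radius $7r/16$. The rest of $\om\cap B(Q,r)$ lies in a slab of width $r/4$. So every ball in $\om\cap B(Q,r)$ of radius greater than $r/8$ meets $U(Q,r)$. In particular,
\begin{equation}\label{chain}
U(Q,r)\cap U(Q',2r)\ne\emptyset\qquad\text{whenever } Q,Q'\in\pom,\ |Q-Q'|\le r .
\end{equation}
Given $X\in\om$, let $Q_X$ be a nearest boundary point and $d=|X-Q_X|$. If $k\in\mathbb Z$ and $2d\le2^k<4d$, then $B(X,d)$ meets $U(Q_X,2^k)$. By \eqref{chain}, the component of $X$ in $\om$ contains $U(Q_X,2^j)$ for all $j\ge k$. For any other $X'\in\om$, \eqref{chain} shows that $U(Q_X,2^j)$ meets $U(Q_{X'},2^{j+1})$ when $j$ is large. Thus $X$ and $X'$ lie in the same component. The opposite caps give the same result for $\ree\setminus\overline\om$.
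\end{proof}

\begin{proof}[Proof of (3)]
Let $C_1=128^nA/\omega_n$. We claim that if $\om$ is $\tau$-split in every ball centered on $\pom$, and $C_1\eps<\tau\le1/8$, then it is $\tau/2$-split in every such ball. Iterating from $\tau=1/8$ and using Lemma \ref{flat} then gives (3) with $C=3C_1$.

Fix $Q\in\pom$ and $r>0$. Put $\rho=r/32$ and $\gamma=2^{-n}\omega_n\tau\rho^{n+1}$, which is the volume of a cylinder of radius $\rho/2$ and height $\tau\rho$. Given $X\in\overline\om\cap B(Q,r)$, there is a point $a$ with
\[
|a-X|\le7\tau\rho,\qquad|\om\cap B(a,\rho)|\ge\tfrac12\omega_{n+1}\rho^{n+1}+\gamma .
\]
If $\dist(X,\pom)\ge\rho$, take $a=X$. Otherwise choose $x\in\pom\cap B(X,\rho)$ and a direction $e'$ that $\tau$-splits $B(x,3\rho)$, and take $a=X-7\tau\rho e'$. Then $B(a,\rho)\subset B(x,3\rho)$ and $(a-x)\cdot e'<-4\tau\rho$. So every $Z\in B(a,\rho)$ with $(Z-a)\cdot e'\le\tau\rho$ has $(Z-x)\cdot e'<-3\tau\rho$, and lies in $\om$. These points include a half-ball and a disjoint cylinder of volume $\gamma$.

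Symmetrically, given $Y\in\om^c\cap B(Q,r)$, there is a point $b$ with
\[
|b-Y|\le7\tau\rho,\qquad|\om\cap B(b,\rho)|\le\tfrac12\omega_{n+1}\rho^{n+1}-\gamma .
\]
Both balls lie in $B(Q,2r)$. Write $\nu_{Q,2r}=|\nu_{Q,2r}|e$ with $|e|=1$. If $(a-b)\cdot e\ge0$, then Lemma \ref{slide} gives $2\gamma\le2\rho A(64\rho)^n\eps$, that is, $\tau\le C_1\eps$, contrary to assumption. Hence $(a-b)\cdot e<0$ and
\[
(X-Y)\cdot e<14\tau\rho<\tau r/2 .
\]
Taking $Y=Q$ and then $X=Q$ proves the claim.
\end{proof}

\end{document}
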